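\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mmisr}{\textsc{MMISR}}
\newcommand{\iini}{I_{\mathrm{ini}}}
\newcommand{\itar}{I_{\mathrm{tar}}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}

\title{A Short Proof of the $(n/\log n)$-Approximability of\\ MaxMin Independent Set Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{MaxMin Independent Set Reconfiguration} asks for a way to turn one independent set of a graph into another, by additions and removals that preserve independence, so that the smallest set on the way is as large as possible.
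Hoang, Ohsaka, Saito, and Tamura [arXiv 2026] proved that it can be approximated within a factor of $n/\log n$ in polynomial time.
We give a simpler proof of this theorem, which needs no lemma and no cited result.
The algorithm splits the vertices into $\lfloor n/\log n\rfloor$ classes and runs one greedy search over the independent sets that meet at most two classes.
As a by-product, the same search gives a short derivation of their $\mathsf{FPT}$-approximation schemes for $H$-minor-free and bounded-treewidth graphs, without tree decompositions or Baker's technique.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{combinatorial reconfiguration}, we are given two solutions of a problem and must get from one to the other by small changes, holding a valid solution at all times.
A standard example is \textsc{Independent Set Reconfiguration} under the Token Addition/Removal rule.
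Here a change inserts or deletes a vertex, and the current set must stay independent and never drop below a given size.
Deciding whether such a transformation exists is $\mathsf{PSPACE}$-complete~\cite{HD05,Ito11}.

Ito, Demaine, Harvey, Papadimitriou, Sideri, Uehara, and Uno~\cite{Ito11} made the size bound an objective to be maximised.
The resulting problem, \textsc{MaxMin Independent Set Reconfiguration} (\mmisr), is hard even to approximate.
On $n$-vertex graphs, a factor of $n^{1-\varepsilon}$ is $\mathsf{NP}$-hard to achieve for every $\varepsilon>0$~\cite{Ito11,Zuc07}, and a factor of $n^{\Omega(1)}$ is $\mathsf{PSPACE}$-hard~\cite{HO24}.
On the positive side, Hoang, Ohsaka, Saito, and Tamura~\cite[Theorem~4.1]{HOST26} recently obtained the factor $n/\log n$.
We know of no other proof of their theorem and of no better factor.

\subsection{Contributions}

\paragraph{General graphs.}
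Our main contribution is a simpler proof of this theorem (Theorem~\ref{thm:general}).
The statement is unchanged: the algorithm is deterministic, outputs a reconfiguration sequence, and attains the factor $n/\log n$ with no hidden constant.

We keep the combinatorial idea of Hoang et al.
They partition the vertices into blocks of logarithmic size, shrink each set of an optimal sequence to its largest part within a block, and note that consecutive parts have an independent union.
They then compute an intermediate object made of such parts, called a $\gamma$-sequence, and convert it into a solution.

We simplify the algorithm, and with it what has to be proved.
First, we allow sets that meet \emph{two} blocks.
Every path that we search is then already a reconfiguration sequence, so there is nothing to convert.
Second, we always visit a \emph{largest} available set, so there is no threshold to guess and no auxiliary graph to build for it.
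The analysis comes down to one chain of inclusions, Eq.~\eqref{eq:witness}.
Table~\ref{tab:compare} compares the two proofs.
The price is a larger, but still polynomial, search space.

\begin{table}[ht]
\centering
\caption{The steps of the two proofs of Theorem~\ref{thm:general}.}
\label{tab:compare}
\begin{tabular}{ll}
\toprule
Step in \cite[Section~4]{HOST26} & In this paper\\
\midrule
Shrink each set of an optimal sequence to one block & Kept\\
Define $\gamma$-sequences & Not needed\\
Convert a $\gamma$-sequence into a reconfiguration sequence & Not needed\\
Shorten a $\gamma$-sequence to polynomial length & Not needed\\
For each $\gamma$, build a graph $H_\gamma$ and test pairs of endpoints & One greedy search\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Special classes of graphs.}
Hoang et al.\ also give $\mathsf{FPT}$-approximation schemes for bounded-treewidth graphs and for $H$-minor-free graphs~\cite[Sections~5.2 and~5.3]{HOST26}.
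Their proofs use a reduction to the Token Jumping rule, the computation of tree decompositions, and Baker's technique~\cite{Bak94} in the form of Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK05}, which rests on the graph minor structure theorem.
We obtain both schemes at once without these tools, and with an explicit run time (Theorem~\ref{thm:minor}).
The proof combines our search with two known ingredients, credited in Section~\ref{subsec:related}.
It plays no role in the proof of Theorem~\ref{thm:general}.

\paragraph{Discussions.}
We do not improve the factor $n/\log n$, and the question in~\cite{HOST26} of whether this is possible remains open.
We also do not revisit the other approximation algorithms or the hardness results of that paper.

\subsection{Organisation}
Section~\ref{subsec:related} traces the techniques we use, Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:overview} explains the ideas.
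Section~\ref{sec:general} contains the whole proof of the main theorem.
Section~\ref{sec:special} treats the approximation schemes.

\subsection{Related work}
\label{subsec:related}

\paragraph{Partitioning and bottleneck paths.}
Exhaustive search within blocks of logarithmic size is a classical way to approximate \textsc{Maximum Independent Set} and other hereditary problems; see Halld\'orsson~\cite{Hal00}.
It was brought to \mmisr{} in~\cite{HOST26}.
Our greedy rule is the usual one for maximum-capacity paths, in the style of Prim's algorithm~\cite{Hu61,Pri57}.

\paragraph{Reconfiguration in sparse graphs.}
De Berg, Jansen, and Mukherjee~\cite{BJM18} showed that the pathwidth bounds the number of vertices that must be given up during a transformation.
The recursion in Lemma~\ref{lem:large} is the one used for treewidth in~\cite{HOST26}, and Skachkov and Dorn~\cite[Section~3.2]{SD26} have already proved its square-root bound for minor-free graphs.
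Lemma~\ref{lem:small} uses the independence covering families of Lokshtanov, Panolan, Saurabh, Sharma, and Zehavi~\cite{LPSSZ20}, which Agrawal, Hait, and Mouawad~\cite{AHM22} applied to Token Jumping.
We include proofs of both lemmas, but their ideas belong to these papers.

\section{Preliminaries}
\label{sec:prelims}

Logarithms are to base~$2$.
An instance of \mmisr{} consists of a graph $G$ on $n$ vertices and independent sets $\iini$ and $\itar$ of $G$.
Two sets are \emph{comparable} if one contains the other.
Following~\cite{HOST26}, an \emph{$(I,J)$-reconfiguration sequence} is a sequence $\mathscr{S}$ of independent sets that starts at $I$, ends at $J$, and in which consecutive sets are comparable.
Its \emph{value} $\val(\mathscr{S})$ is the size of its smallest set.
Splitting each step into single additions or removals does not change the value.

We write $\opt$ for the largest value of an $(\iini,\itar)$-reconfiguration sequence.
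One such sequence is $(\iini,\emptyset,\itar)$, which is optimal when $n\le1$ and $\iini\neq\itar$, so we assume $n\ge2$.

The remaining notions are needed only in Section~\ref{sec:special}.
We put $\varphi:=\min\{|\iini|,|\itar|\}$, so that $\opt\le\varphi$.
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbours; repeatedly deleting a vertex of minimum degree finds such an order.
A graph is \emph{$H$-minor-free} if no subgraph of it can be contracted to $H$.

\section{Technical overview}
\label{sec:overview}

\paragraph{General graphs.}
Given exponential time, we could solve \mmisr{} exactly by exploring the independent sets outwards from $\iini$, always taking the largest one within reach.
We run this exact algorithm on a family of polynomial size.
Colour the vertices with $\ell$ colours, so that every set has at least a $1/\ell$ fraction of its vertices in a single colour.
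We can imitate an optimal sequence while holding only such a monochromatic part, provided that we pick up the next part before dropping the current one.
We therefore never hold more than two colours.
For $\ell\approx n/\log n$, there are only polynomially many sets with two colours.

\paragraph{Minor-free graphs.}
If $\varphi$ is large, recursion along separators of $G[\iini\cup\itar]$ loses only $O(\sqrt\varphi)$ vertices for a fixed excluded minor, which is negligible.
If $\varphi$ is small, a different family contains an optimal sequence, and the same search finds one.

\section{Approximation algorithm for general graphs}
\label{sec:general}

\begin{theorem}[{\cite[Theorem~4.1]{HOST26}}]
\label{thm:general}
For every $n$-vertex graph $G$ and independent sets $\iini,\itar$ of $G$, an $(\iini,\itar)$-reconfiguration sequence of value at least $\frac{\log n}{n}\cdot\opt$ can be computed in deterministic polynomial time.
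\end{theorem}

\begin{proof}
\textbf{Algorithm.}
Let $\ell:=\lfloor n/\log n\rfloor\ge1$.
Ignoring the edges, colour the vertices with $\ell$ colours, using each at most $\lceil n/\ell\rceil$ times.
Let $\cF$ consist of $\iini$, $\itar$, and all independent sets with at most two colours.
Mark $\iini$, and repeat the following step until $\itar$ is marked.
\begin{quote}
$(\ast)$ Choose a largest unmarked set $B\in\cF$ that is comparable with some marked set~$A$.
Mark $B$, and make $A$ its parent.
\end{quote}
The parents trace a reconfiguration sequence between $\iini$ and $\itar$, which we output.

\medskip\noindent
\textbf{Correctness.}
Let $(I_0,\dots,I_t)$ be an optimal sequence, and let $M_i$ be a largest monochromatic subset of $I_i$, so that $|M_i|\ge\opt/\ell$.
The set $M_{i-1}\cup M_i$ is independent, since it lies in the larger of $I_{i-1}$ and $I_i$.
Hence all sets in
\begin{equation}
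\label{eq:witness}
\iini\supseteq M_0\subseteq M_0\cup M_1\supseteq M_1\subseteq M_1\cup M_2\supseteq\dots\supseteq M_t\subseteq\itar
\end{equation}
belong to $\cF$ and have size at least $\opt/\ell$.
While $\itar$ is unmarked, the first unmarked set in \eqref{eq:witness} is eligible in $(\ast)$.
Thus the search never gets stuck, and every marked set has size at least $\opt/\ell\ge\frac{\log n}{n}\cdot\opt$.

\medskip\noindent
\textbf{Run time.}
Since $\ell\ge n/(2\log n)$, two colour classes together have at most $4\log n+2$ vertices, and so at most $4n^4$ subsets.
Therefore $\cF$ can be listed in polynomial time.
Step $(\ast)$ inspects at most $|\cF|^2$ pairs and is executed at most $|\cF|$ times.
\end{proof}

\begin{remark}
The proof uses only that subsets of independent sets are independent.
It therefore applies to every family of sets that is closed under taking subsets and has a polynomial-time membership test.
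With any other number $\ell\le n$ of colours, it gives the factor $\ell$ in time $2^{O(n/\ell)}\cdot n^{O(1)}$.
\end{remark}

\section{Approximation schemes for special classes of graphs}
\label{sec:special}

We now turn to the by-product.

\begin{theorem}
\label{thm:minor}
Let $0<\varepsilon\le1$, and let $H$ be a graph on $h$ vertices.
For every $H$-minor-free graph $G$ on $n$ vertices and independent sets $\iini,\itar$ of $G$, an $(\iini,\itar)$-reconfiguration sequence of value at least $\opt/(1+\varepsilon)$ can be computed in time $2^{O(h^5/\varepsilon^2)}\cdot n^{O(1)}$.
\end{theorem}

A graph of treewidth at most $k$ is $K_{k+2}$-minor-free, so the theorem also covers bounded treewidth.
Every $H$-minor-free graph is $K_h$-minor-free, and we use three standard results.

\begin{theorem}[\cite{AST90}]
\label{thm:separator}
The vertex set of an $m$-vertex $K_h$-minor-free graph can be partitioned, in time polynomial in $m$ and $h$, into sets $X,S,Y$ such that $|S|\le h^{3/2}\sqrt m$, both $X$ and $Y$ have size at most $2m/3$, and no edge joins $X$ to $Y$.
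\end{theorem}

\begin{theorem}[\cite{Kos84,Tho84}]
\label{thm:degenerate}
Every $K_h$-minor-free graph is $O(h\sqrt{\log h})$-degenerate.
\end{theorem}

\begin{theorem}[Universal sets~\cite{NSS95}]
\label{thm:universal}
Given an $n$-element set $V$ and an integer $q\ge0$, one can list in time $2^{O(q)}\cdot n^{O(1)}$ a family $\mathcal U$ of subsets of $V$ such that, whenever $M\subseteq Q\subseteq V$ and $|Q|\le q$, some $X\in\mathcal U$ satisfies $X\cap Q=M$.
\end{theorem}

\subsection{Small independent sets}

The search of Section~\ref{sec:general} works for any family.

\begin{observation}
\label{obs:search}
Let $\cF$ be a list of independent sets that includes every set of some $(\iini,\itar)$-reconfiguration sequence $\mathscr{S}$.
Then the search $(\ast)$ returns a sequence of value at least $\val(\mathscr{S})$, in time polynomial in $|\cF|$ and $n$.
\end{observation}

\begin{proof}
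While $\itar$ is unmarked, the first unmarked set of $\mathscr{S}$ is eligible, so every marked set has size at least $\val(\mathscr{S})$.
There are at most $|\cF|$ steps.
\end{proof}

\begin{lemma}
\label{lem:small}
If $G$ is $d$-degenerate with $d\ge1$, then an optimal $(\iini,\itar)$-reconfiguration sequence can be computed in time $2^{O(d\varphi)}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
Order the vertices so that each has at most $d$ later neighbours.
For $X\subseteq V(G)$, let $X^*$ be the set of vertices of $X$ with no later neighbour in $X$; this set is independent.
Take $\mathcal U$ from Theorem~\ref{thm:universal} with $q:=2(d+1)\varphi$, and put
\[
\mathcal C:=\{\iini,\itar\}\cup\{X^*: X\in\mathcal U\},
\qquad
\cF:=\{A\cap B: A,B\in\mathcal C\}\supseteq\mathcal C.
\]
Every independent set $M$ with $|M|\le2\varphi$ lies in a member of $\mathcal C$.
Indeed, let $Q$ consist of $M$ and the later neighbours of its vertices, and choose $X\in\mathcal U$ with $X\cap Q=M$.
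These neighbours are outside $M$ and hence outside $X$, so $M\subseteq X^*$.

Let $(I_0,\dots,I_t)$ be an optimal sequence, and choose $M_i\subseteq I_i$ of size exactly $\opt\le\varphi$.
For $1\le i\le t$, the set $M_{i-1}\cup M_i$ is independent, so it lies in some $A_i\in\mathcal C$.
With $A_0:=\iini$ and $A_{t+1}:=\itar$, we have $M_i\subseteq A_i\cap A_{i+1}$ for $0\le i\le t$.
Therefore
\[
A_0\supseteq A_0\cap A_1\subseteq A_1\supseteq A_1\cap A_2\subseteq\dots\subseteq A_{t+1}
\]
is an optimal sequence within $\cF$, and Observation~\ref{obs:search} applies.
\end{proof}

\subsection{Large independent sets}

\begin{lemma}
\label{lem:large}
Let $I,J$ be independent sets of a $K_h$-minor-free graph $G$, and put $m:=|I\cup J|$ and $\mu:=\min\{|I|,|J|\}$.
In time polynomial in $n$ and $h$, one can compute an $(I,J)$-reconfiguration sequence of subsets of $I\cup J$ whose value is at least $\mu-6h^{3/2}\sqrt m$.
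\end{lemma}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial.
Apply Theorem~\ref{thm:separator} to $G[I\cup J]$ to obtain $X,S,Y$.
The sizes of $(J\cap X)\cup(I\cap Y)$ and $(J\cap Y)\cup(I\cap X)$ add up to $|I\setminus S|+|J\setminus S|\ge2(\mu-|S|)$.
After exchanging $X$ and $Y$ if necessary, $Z:=(J\cap X)\cup(I\cap Y)$ thus has size at least $\mu-|S|$.
We pass through the sets
\[
I,\quad I\setminus S,\quad Z,\quad J\setminus S,\quad J,
\]
all of which have size at least $\mu-|S|$.
The first and last transitions are single steps.
For the second, we recursively transform $I\cap X$ into $J\cap X$ while holding $I\cap Y$.
For the third, we recursively transform $I\cap Y$ into $J\cap Y$ while holding $J\cap X$.
All sets are independent because no edge joins $X$ to $Y$.

By induction, a recursive transition falls below the smaller of its two end sizes by at most $6h^{3/2}\sqrt{2m/3}\le5h^{3/2}\sqrt m$.
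Together with $|S|\le h^{3/2}\sqrt m$, this gives the stated value.
The recursion has logarithmic depth, and the calls at each depth work on disjoint vertex sets, so the run time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
If $\varphi<324h^3/\varepsilon^2$, then Theorem~\ref{thm:degenerate} and Lemma~\ref{lem:small} give an optimal sequence in the stated time.
Otherwise, apply Lemma~\ref{lem:large} to subsets $I\subseteq\iini$ and $J\subseteq\itar$ of size $\varphi$, and attach $\iini$ and $\itar$ at the two ends.
Since $m\le2\varphi$, the value is at least
\[
\varphi-9h^{3/2}\sqrt\varphi\;\ge\;\Bigl(1-\frac\varepsilon2\Bigr)\varphi\;\ge\;\frac{\opt}{1+\varepsilon}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM22}
A.~Agrawal, S.~Hait, and A.~E. Mouawad.
On finding short reconfiguration sequences between independent sets.
arXiv:2209.05145, 2022.

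\bibitem{AST90}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
\emph{J. Amer. Math. Soc.}, 3(4):801--808, 1990.

\bibitem{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BJM18}
M.~de~Berg, B.~M.~P. Jansen, and D.~Mukherjee.
Independent set reconfiguration thresholds of hereditary graph classes.
arXiv:1610.03766, 2016.

\bibitem{DHK05}
E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi.
Algorithmic graph minor theory: Decomposition, approximation, and coloring.
In \emph{Proc. FOCS}, 2005.

\bibitem{Hal00}
M.~M. Halld\'orsson.
Approximations of weighted independent set and hereditary subset problems.
\emph{J. Graph Algorithms Appl.}, 4(1):1--16, 2000.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
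\emph{Theor. Comput. Sci.}, 343:72--96, 2005.

\bibitem{HO24}
S.~Hirahara and N.~Ohsaka.
Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems.
In \emph{Proc. STOC}, 2024.

\bibitem{HOST26}
H.~P. Hoang, N.~Ohsaka, R.~Saito, and Y.~Tamura.
On (in)approximability of MaxMin Independent Set Reconfiguration.
arXiv:2604.26714, 2026.

\bibitem{Hu61}
T.~C. Hu.
The maximum capacity route problem.
\emph{Oper. Res.}, 9(6):898--900, 1961.

\bibitem{Ito11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theor. Comput. Sci.}, 412:1054--1065, 2011.

\bibitem{Kos84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem{LPSSZ20}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, R.~Sharma, and M.~Zehavi.
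Covering small independent sets and separators with applications to parameterized algorithms.
arXiv:1705.01414, 2017.

\bibitem{NSS95}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{Proc. FOCS}, 1995.

\bibitem{Pri57}
R.~C. Prim.
Shortest connection networks and some generalizations.
\emph{Bell Syst. Tech. J.}, 36(6):1389--1401, 1957.

\bibitem{SD26}
D.~Skachkov and Y.~Dorn.
Single-vertex Metropolis on minor-free graphs: A general EPTAS.
arXiv:2611.22023, 2026.

\bibitem{Tho84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\bibitem{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
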